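\documentclass{amsart}
\usepackage{amssymb, enumerate}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\fpt}{fpt}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\Ik}{I^{\langle k\rangle}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{question}{Question}
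\numberwithin{equation}{section}

\begin{document}
\title[$F$-purity along generic links]{The optimal hypothesis for $F$-purity\\ along generic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an unmixed homogeneous ideal of height $g$ in a polynomial ring of characteristic $p$. Pandey proved that all generic links of $I$ are $F$-pure, with $F$-pure threshold $g$, if $I$ contains $g$ forms with coprime squarefree initial terms. We weaken this hypothesis to $I^{g(p-1)}\nsubseteq\fm^{[p]}$, and prove that the new condition is necessary once the conclusion is required for the cartesian powers of $V(I)$. It cannot be relaxed to $\fpt(I)=g$: in every positive characteristic, we construct an $F$-regular Gorenstein ring with $\fpt(I)=g$ whose generic link is not $F$-injective. In particular, the $F$-pure threshold can drop under generic linkage, which answers a question of Li. We also characterize the ideals with an $F$-rational generic link, and give a condition under which all generic links are $F$-regular.
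\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be an unmixed homogeneous ideal of height $g$ in a polynomial ring $R$, with homogeneous maximal ideal $\fm$. A choice of $g$ generic linear combinations of the generators of $I$ defines a complete intersection containing $V(I)$. The residual scheme is defined by the \emph{generic link} $L_1(I)$, and repeating the construction gives the ideals $L_n(I)$. By the work of Huneke and Ulrich \cite{HU85,HU87}, these ideals control, up to deformation, the linkage class of a Cohen--Macaulay ideal. One therefore wants to read their singularities from $I$.

In characteristic zero, Niu \cite{Niu} proved that $\lct(L_1(I))\geq\lct(I)$ for radical $I$, so that the condition $\lct(I)=g$ passes to every generic link. Less is known in characteristic $p>0$. Ma, Page, R.G., Taylor, and Zhang \cite[Theorem 1.2]{MPRTZ} proved the inequality for $F$-pure thresholds when $I$ has a reduction generated by $g$ elements. Li \cite[Theorem 1.4]{Li} proved it up to an error $O(1/p)$ for the reductions modulo $p\gg0$ of an ideal in characteristic zero. Pandey \cite{Pan} introduced the property $\bP$: the ideal $I$ contains $g$ forms whose initial terms, for some term order, are squarefree and pairwise coprime. His main theorem \cite[Theorem 3.5, Corollary 3.6]{Pan} states that if $I$ has $\bP$, then each $L_n(I)$ defines an $F$-pure ring, has $F$-pure threshold $g$, and has a squarefree initial ideal. For generic maximal minors \cite{PT} and generic height three Gorenstein ideals \cite[Theorem 4.3]{Pan}, the first generic link is even $F$-regular. These results suggest the following:

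\begin{question}\leavevmode
\begin{enumerate}
\item Does $\fpt(I)=g$ suffice for the generic links of $I$ to be $F$-pure? Is it always true that $\fpt(L_1(I))\geq\fpt(I)$ \cite[Question 1.2]{Li}?
\item If $I$ has $\bP$ and $R/I$ is $F$-regular, are the generic links of $I$ $F$-regular?
\end{enumerate}
\end{question}

We show that all of these have a \emph{negative} answer. The correct hypothesis for $F$-purity lies strictly between $\bP$ and $\fpt(I)=g$. It is the property
\[\bQ:\qquad I^{g(p-1)}\nsubseteq\fm^{[p]}.\]
Write $\Ik$ for the sum of $k$ copies of $I$ in disjoint sets of variables, that is, the ideal of the product $V(I)^k$. Our results are as follows.

\subsection*{(1)}
The ideal $I$ has $\bQ$ \emph{if and only if} $L_n(\Ik)$ defines an $F$-pure ring and has $F$-pure threshold equal to its height for all $n$ and $k$ (Theorem \ref{thm:main}). If $\bQ$ fails, then $L_1(\Ik)$ is not even $F$-injective for large $k$. Both $\bP$ and the condition $\fpt(I)=\height(I)$ pass from $I$ to $\Ik$, and among all hypotheses that do so, $\bQ$ is the weakest that makes the generic link $F$-pure.

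\subsection*{(2)}
We give an exact criterion, in terms of $I$ alone, for the generic link to be $F$-rational, and one for it to be $F$-injective when $R/I$ is Cohen--Macaulay (Theorem \ref{thm:criterion}). The earlier results on $F$-rationality \cite{CU,MPRTZ} require a complete intersection, or a reduction with at most $g+1$ generators. As a consequence, for Cohen--Macaulay $R/I$, the exponent $g(p-1)$ in $\bQ$ may be lowered to $(g-1)(p-1)+1$ for the $F$-rationality of all generic links, and to $(g-1)(p-1)$ for their $F$-injectivity (Corollary \ref{cor:range}).

\subsection*{(3)}
If $I$ has $\bQ$ and is a complete intersection at its centers of $F$-purity, then \emph{every} generic link of $I$ is $F$-regular (Theorem \ref{thm:Freg}). This extends the results of \cite{PT,Pan} on maximal minors and pfaffians from $n=1$ to all $n$. It also covers $F$-pure complete intersections and the submaximal minors of a square matrix (Corollary \ref{cor:examples}). The condition on the centers cannot be omitted, even if $I$ has $\bP$ and $R/I$ is $F$-regular (Theorem \ref{thm:cubics}).

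\subsection*{(4)}
In each characteristic $p>0$, we construct an ideal $I$ of height $6$ such that $R/I$ is Gorenstein and $F$-regular, and $\fpt(L_1(I))<\fpt(I)=6$. For the ideals $\Ik$, the drop in the threshold is unbounded, and the generic link eventually fails to be $F$-injective (Theorem \ref{thm:drop}).

\medskip
Initial ideals depend on the coordinates while $\bQ$ does not, and we make no claim about that part of Pandey's theorem.

\section{Background}

Throughout, $K$ is a perfect field of characteristic $p>0$, the letter $q=p^e$ denotes a power of $p$ with $e>0$, and $R$ is a polynomial ring over $K$ whose variables have positive degrees. The ideal $I$ is proper, homogeneous, and unmixed of height $g>0$. (The $F$-purity and the thresholds of the links of an ideal with $\bQ$ over an arbitrary field follow by passing to the perfect closure.) We say that an ideal is $F$-pure, $F$-rational, and so on, if its quotient ring is. By $F$-regular we mean strongly $F$-regular.

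\subsection{Linkage}
Let $f_1,\dots,f_r$ be homogeneous generators of $I$, let $Y$ be a $g\times r$ matrix of indeterminates, and set
\[S=R[Y],\qquad \beta_i=\sum_jY_{ij}f_j,\qquad \fa=(\beta_1,\dots,\beta_g),\qquad \beta=\beta_1\cdots\beta_g.\]
The $\beta_i$ form a regular sequence, and we give the $Y_{ij}$ positive degrees that make them homogeneous. The generic link of $I$ and its quotient ring are
\[J=L_1(I)=\fa:IS\qquad\text{and}\qquad T=S/J.\]
We keep this notation throughout, and put $L_0(I)=I$ and $L_n(I)=L_1(L_{n-1}(I))$. Up to adjoining variables, the pair $(S,J)$ does not depend on the generators \cite[Proposition 2.4]{HU85}. If $I$ is radical, then $J$ is prime \cite[Proposition 2.6]{HU85}.

\begin{prop}[\cite{PS}]\label{prop:PS}
The ideal $J$ is unmixed of height $g$, and $\fa:J=IS$. The canonical modules of $T$ and $S/IS$ are $IS/\fa$ and $J/\fa$. The ring $T$ is Cohen--Macaulay if and only if $R/I$ is.
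\end{prop}

The ideals $J$ and $\fa$ agree away from $V(I)$. Hence
\[U=\Spec T\smallsetminus V(I)\]
is a vector bundle over $\Spec R\smallsetminus V(I)$. In particular, $U$ is regular and irreducible.

\subsection{Frobenius splittings and the $F$-pure threshold}
Let $A$ be a localization of a polynomial ring over $K$, and let $\Phi_e$ be the standard generator of $\Hom_A(F^e_*A,A)$. By Fedder \cite{Fed}, the $A$-linear maps $F^e_*(A/\fb)\to A/\fb$ are those induced by $\Phi_e(s\,\cdot\,)$ with $s\in\fb^{[q]}:\fb$. If $\fb$ is generated by a regular sequence with product $b$, this colon is $(b^{q-1})+\fb^{[q]}$. The ring $R/I$ is $F$-pure if and only if $I^{[p]}:I\nsubseteq\fm^{[p]}$.

The \emph{Frobenius root} $\fb^{[1/p]}=\Phi_1(F_*\fb)$ is the smallest ideal $\fc$ with $\fb\subseteq\fc^{[p]}$; see \cite{BMS}. It commutes with sums, localization, and adjoining variables. It preserves homogeneity, and $(\fc^{[p]}\fb)^{[1/p]}=\fc\,\fb^{[1/p]}$. For a homogeneous ideal $\fb\subseteq R$, we thus have $\fb^{[1/p]}=R$ if and only if $\fb\nsubseteq\fm^{[p]}$.

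\begin{lem}[{\cite[Lemma 3.1, Corollary 3.3]{PT}}]\label{lem:PT}
One has $\beta^{p-1}I\subseteq I^{[p]}S$ and $\beta^{p-1}J\subseteq J^{[p]}$.
\end{lem}

The trace $F_*\omega_T\to\omega_T$ is dual to the Frobenius action on the top local cohomology of $T$. It is therefore surjective if $T$ is $F$-injective, and the converse holds if $T$ is Cohen--Macaulay. By \cite{Smi}, the ring $T$ is $F$-rational if and only if it is a Cohen--Macaulay domain and $\omega_T$ has no nonzero proper submodule stable under the trace. On $\omega_T=IS/\fa$, the trace is induced by $\Phi_1(\beta^{p-1}\,\cdot\,)$; see \cite[\S 2]{MPRTZ}.

We use two standard facts on $F$-regularity. The first is \cite[Theorem 5.9(a)]{HH}; note that the splitting forces $B$ to be reduced and $c$ to be a nonzerodivisor. For the second, one takes a minimal prime of the big test ideal \cite{Sch}.

\begin{lem}\label{lem:Freg}
Let $B$ be a ring essentially of finite type over $K$.
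\begin{enumerate}[\quad\rm(1)]
\item If $B_c$ is regular and some $B$-linear map $F^e_*B\to B$ sends $F^e_*c$ to $1$, then $B$ is $F$-regular.
\item If $B$ is $F$-pure but not $F$-regular, then there is a prime $\fq$ such that $B_\fq$ is not $F$-regular and $\varphi(F_*\fq)\subseteq\fq$ for every $\varphi\in\Hom_B(F_*B,B)$.
\end{enumerate}
\end{lem}

For a proper homogeneous ideal $\fb\subseteq R$, let $\nu_\fb(q)$ be the largest $m$ with $\fb^m\nsubseteq\fm^{[q]}$. The \emph{$F$-pure threshold} \cite{TW} is $\fpt(\fb)=\lim_q\nu_\fb(q)/q$, and it is at most $\height(\fb)$. The next bounds are well known.

\begin{lem}\label{lem:bounds}
If $\fb$ is generated by $r$ elements, then for every $q$,
\[\frac{\nu_\fb(q)}{q-1}\leq\fpt(\fb)\leq\frac{\nu_\fb(p)+r}{p}.\]
In particular, $\nu_I(p)\leq g(p-1)$.
\end{lem}

\begin{proof}
If $a\notin\fm^{[q]}$ and $b\notin\fm^{[q']}$, then $ab^q\notin\fm^{[qq']}$, because $\fm^{[qq']}:b^q=(\fm^{[q']}:b)^{[q]}\subseteq\fm^{[q]}$. Hence $\nu_\fb(q^j)\geq(1+q+\dots+q^{j-1})\nu_\fb(q)$, which gives the lower bound. With $\nu=\nu_\fb(p)$, the pigeonhole principle gives $\fb^{q(\nu+r)}\subseteq(\fb^{\nu+1})^{[q]}\subseteq\fm^{[pq]}$, and the upper bound follows.
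\end{proof}

\section{The property $\bQ$}

\begin{defn}
The ideal $I$ has the property $\bQ$ if $I^{g(p-1)}\nsubseteq\fm^{[p]}$, that is, if $\nu_I(p)=g(p-1)$. For an ideal $\fb\subseteq R$, we set
\[\sigma(\fb)=\big(I^{g(p-1)}\fb\big)^{[1/p]}.\]
\end{defn}

\begin{rmk}
If some $\alpha\in I^g$ has a squarefree initial term, then $\alpha^{p-1}\notin\fm^{[p]}$. Thus $\bP$ implies $\bQ$. The converse fails: the equation of an ordinary smooth plane cubic has $\bQ$, while a ternary cubic with initial term $xyz$ is singular. More generally, $I$ has $\bQ$ if it contains an $F$-pure complete intersection of height $g$, so $\bQ$ is a numerical form of the $F$-K\"onig property of \cite[\S 5]{DMN}.
\end{rmk}

The expansion of $\beta^{q-1}$ in the variables $Y_{ij}$ is the main tool of \cite{MPRTZ} and \cite{Li}. We only need it for $q=p$, where no multinomial coefficient vanishes.

\begin{lem}\label{lem:key}
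For any ideal $\fb\subseteq R$ and integers $0\leq a_1,\dots,a_g\leq p-1$, we have
\[\big(\beta_1^{a_1}\cdots\beta_g^{a_g}\,\fb S\big)^{[1/p]}=\big(I^{a_1+\dots+a_g}\,\fb\big)^{[1/p]}S.\]
Consequently:
\begin{enumerate}[\quad\rm(1)]
\item $(\beta^{p-1}\fb S)^{[1/p]}=\sigma(\fb)S$, and $\sigma(I)\subseteq I$.
\item $\nu_J(p)\geq\nu_I(p)$. In particular, $\bQ$ propagates along generic links.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\beta_1^{a_1}\cdots\beta_g^{a_g}=\sum_uc_uY^u$ with $c_u\in R$, where $u$ runs over the nonnegative integer matrices with row sums $a_1,\dots,a_g$. Then
\[c_u=\prod_i\binom{a_i}{u_{i1},\dots,u_{ir}}f_1^{u_{i1}}\cdots f_r^{u_{ir}}.\]
Since $a_i<p$, the multinomial coefficients are nonzero, so the $c_u$ generate $I^{a_1+\dots+a_g}$. Moreover, the monomials $Y^u$ are part of a basis of $S$ over $R[Y_{ij}^p]$. For any ideal $\fc\subseteq S$, the ideal $\fc^{[p]}$ is extended from this subring. So for $b\in\fb$, it contains $b\sum c_uY^u$ if and only if it contains each $bc_u$. This proves the formula.

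Taking all $a_i=p-1$ and using Lemma \ref{lem:PT} gives (1). For (2), take $\fb=R$ and $\sum a_i=\nu_I(p)$, which is possible by Lemma \ref{lem:bounds}. We obtain an element of $J^{\nu_I(p)}$ whose Frobenius root is the unit ideal.
\end{proof}

\begin{thm}\label{thm:criterion}\leavevmode
\begin{enumerate}[\quad\rm(1)]
\item If $L_1(I)$ is $F$-injective, then $\sigma(I)=I$. The converse holds if $R/I$ is Cohen--Macaulay.
\item The link $L_1(I)$ is $F$-rational if and only if $R/I$ is Cohen--Macaulay and $\sum_{e\geq0}\sigma^e(I^m)=I$ for every $m\geq1$.
\end{enumerate}
\end{thm}

\begin{proof}
For an ideal $\fb\subseteq I$, let $[\fb]$ denote the submodule $(\fb S+\fa)/\fa$ of $\omega_T=[I]$. Setting $Y=0$ recovers $\fb$ from $[\fb]$. By Lemma \ref{lem:key}(1), the trace maps $[\fb]$ onto $[\sigma(\fb)]$. In view of Proposition \ref{prop:PS}, this proves (1).

For (2), put $\fb_m=\sum_e\sigma^e(I^m)$. Then $[\fb_m]$ is the smallest trace-stable submodule containing $[I^m]$, and it is nonzero. If $T$ is $F$-rational, it follows that $\fb_m=I$; also, $R/I$ is Cohen--Macaulay.

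Conversely, assume that $R/I$ is Cohen--Macaulay and $\fb_m=I$ for all $m$. Suppose that a minimal prime $\fq$ of $T$ contains $I$. Then $[I^m]_\fq=0$ for large $m$. As the trace localizes, we get $(\omega_T)_\fq=[\fb_m]_\fq=0$, which is absurd. Thus $U$ is dense, and the Cohen--Macaulay ring $T$ is a domain. A nonzero trace-stable submodule agrees with $\omega_T$ on the regular scheme $U$. It therefore contains $[I^m]$ for some $m$, and so it contains $[\fb_m]=\omega_T$.
\end{proof}

\begin{cor}\label{cor:range}
Let $n\geq1$.
\begin{enumerate}[\quad\rm(1)]
\item If $I$ is generated by $r$ elements, then
\[\fpt(L_n(I))\geq\frac{\nu_I(p)}{p-1}\geq\fpt(I)-\frac{r-\fpt(I)}{p-1}.\]
\item If $R/I$ is Cohen--Macaulay and $\nu_I(p)\geq(g-1)(p-1)$, then $L_n(I)$ is $F$-injective.
\item If $R/I$ is Cohen--Macaulay and $\nu_I(p)>(g-1)(p-1)$, then $L_n(I)$ is $F$-rational.
\end{enumerate}
\end{cor}

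\begin{proof}
Item (1) follows from Lemmas \ref{lem:bounds} and \ref{lem:key}(2). The hypotheses of (2) and (3) pass to $L_1(I)$, so we may take $n=1$. In case (2),
\[\sigma(I)\supseteq\big(I^{[p]}I^{(g-1)(p-1)}\big)^{[1/p]}=I.\]
In case (3), let $m\geq1$. Since $mp+(g-1)(p-1)+1\geq g(p-1)+m+1$, we have
\[\sigma(I^{m+1})\supseteq\big((I^m)^{[p]}I^{(g-1)(p-1)+1}\big)^{[1/p]}=I^m.\]
Hence $\sigma^{m-1}(I^m)=I$ for all $m\geq1$. Now apply Theorem \ref{thm:criterion}.
\end{proof}

\begin{rmk}
The bound in (2) is exact for complete intersections. Indeed, in that case $I^{g(p-1)+1}=I^{[p]}I^{(g-1)(p-1)}$, so that $\sigma(I)=I$ forces $\nu_I(p)\geq(g-1)(p-1)$. The bound in (3) matches the condition $\lct(I)>g-1$ for rational singularities given by \cite[Theorem 1.1 and Ein's Lemma]{Niu}.

For an example without $\bQ$, take the rational normal curve of degree $5$, which has $g=4$. The quadrics $x_ix_{i+3}-x_{i+1}x_{i+2}$, for $i=0,1,2$, have coprime squarefree lexicographic initial terms. So $\nu_I(p)\geq3(p-1)$, and all generic links are $F$-injective. In degree at least $6$, the first generic link is not \cite[Example 4.10]{Pan}.
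\end{rmk}

We come to the main theorem. The ideal $\Ik$ defines the $k$-fold tensor power of $R/I$ over $K$. It is unmixed of height $kg$, and is Cohen--Macaulay if $I$ is.

\begin{thm}\label{thm:main}
The following are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item The ideal $I$ has $\bQ$.
\item For all $k\geq1$ and $n\geq0$, the ideal $L_n(\Ik)$ is $F$-pure and $\fpt(L_n(\Ik))=kg$.
\item The ideal $L_1(\Ik)$ is $F$-injective for infinitely many $k$.
\end{enumerate}
If $R/I$ is Cohen--Macaulay, they are also equivalent to:
\begin{enumerate}[\quad\rm(1)]\setcounter{enumi}{3}
\item For all $k\geq1$ and $n\geq1$, the ideal $L_n(\Ik)$ is $F$-rational.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Lemma \ref{lem:bounds} gives $\fpt(I)=g$. The inclusion $\sigma(I)\subseteq I$ says that $I^{g(p-1)}\subseteq I^{[p]}:I$, so $I$ is $F$-pure by Fedder's criterion. The product of the $k$ copies of an element of $I^{g(p-1)}\smallsetminus\fm^{[p]}$ shows that $\Ik$ has $\bQ$. By Lemma \ref{lem:key}(2), so does $L_n(\Ik)$. Applying what we have just shown to this ideal gives (2), and Corollary \ref{cor:range} gives (4) in the Cohen--Macaulay case. Each of (2) and (4) implies (3).

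Now assume that $I^{g(p-1)}\subseteq\fm^{[p]}$. Choose an $\fm$-primary ideal $\fq$ that does not contain $I$, and let $k$ be so large that $I^k\subseteq\fq^{[p]}$. Denote the $j$-th copy of an ideal by a subscript $j$, and set $\fc=\fq_1+\fm_2+\dots+\fm_k$. Consider a product
\[I_1^{a_1}\cdots I_k^{a_k}\qquad\text{with}\qquad a_1+\dots+a_k=kg(p-1)+1.\]
If $a_j\geq g(p-1)$ for some $j\geq2$, the product lies in $\fm_j^{[p]}$. Otherwise
\[a_1\geq kg(p-1)+1-(k-1)\big(g(p-1)-1\big)>k,\]
and the product lies in $\fq_1^{[p]}$. Therefore
\[\big((\Ik)^{kg(p-1)+1}\big)^{[1/p]}\subseteq\fc.\]
But $\Ik\nsubseteq\fc$. By Theorem \ref{thm:criterion}(1), the link $L_1(\Ik)$ is not $F$-injective. As this holds for all large $k$, statement (3) fails.
\end{proof}

The powers are needed in (3), since the generic link of any principal ideal is regular. For some classes of ideals, however, the case $k=1$, $n=0$ of (2) already implies $\bQ$:

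\begin{prop}\label{prop:aci}
Let $I$ be radical. Assume that $I$ is generated by $g+1$ elements, or that $I^{g(p-1)}$ is unmixed. Then $I$ has $\bQ$ if and only if $\fpt(I)=g$.
\end{prop}

\begin{proof}
We use the test ideals $\tau(I^t)$ of \cite{BMS}. If $\fpt(I)=g$, then
\[\tau(I^{gp-1})^{[1/p]}=\tau(I^{g-1/p})=R.\]
It thus suffices to show that $\tau(I^{gp-1})\subseteq I^{g(p-1)}$. At a minimal prime $\fp$ of $I$, we have $\tau(I^m)_\fp=\fp^{m-g+1}R_\fp$ for integers $m\geq g$. Hence $\tau(I^m)\subseteq I^{(m-g+1)}$, which settles the second case. In the first case, Skoda's theorem says that $\tau(I^m)=I\tau(I^{m-1})$ for $m\geq g+1$. So $\tau(I^{gp-1})=I^{gp-1-g}\tau(I^g)\subseteq I^{g(p-1)}$.
\end{proof}

\section{$F$-regularity of the generic links}

\subsection{A second property that propagates}

\begin{defn}
A \emph{center} of $I$ is a prime $\fp\supseteq I$ with $\sigma(\fp)\subseteq\fp$. The ideal $I$ has the property $\bQ^+$ if it has $\bQ$ and $I_\fp$ is generated by $g$ elements for every center $\fp$.
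\end{defn}

The centers are a variant of Schwede's centers of F-purity \cite{Sch}. Note that $\bQ^+$ does not require $R/I$ to be normal, or even a domain.

\begin{thm}\label{thm:Freg}
If $I$ has $\bQ^+$, then $L_n(I)$ has $\bQ^+$ and is $F$-regular for every $n\geq1$.
\end{thm}

\begin{proof}
By induction, we may take $n=1$. We shall prove the following claim: \emph{if $\fq\supseteq J$ is a prime of $S$ with
\begin{equation}\label{eq:compatible}
(\beta^{p-1}\fq)^{[1/p]}\subseteq\fq,
\end{equation}
then $J_\fq$ is generated by $g$ elements and $T_\fq$ is $F$-regular.}

The claim implies the theorem. Indeed, $J$ has $\bQ$, and each center of $J$ satisfies \eqref{eq:compatible} because $\beta^{p-1}\in J^{g(p-1)}$. So $J$ has $\bQ^+$. The ring $T$ is $F$-pure by Theorem \ref{thm:main}, and $\Phi_1(\beta^{p-1}\,\cdot\,)$ induces a map $F_*T\to T$ by Lemma \ref{lem:PT}. If $T$ were not $F$-regular, Lemma \ref{lem:Freg}(2) would yield a prime contradicting the claim.

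To prove the claim, let $\fp=\fq\cap R$. If $I\nsubseteq\fp$, then $J_\fq=\fa_\fq$ and $T_\fq$ is regular. So assume that $I\subseteq\fp$. Lemma \ref{lem:key}(1) and \eqref{eq:compatible} give $\sigma(\fp)S\subseteq\fq$, so that $\fp$ is a center of $I$. After reindexing, $I_\fp$ is then generated by the regular sequence $f_1,\dots,f_g$. The Frobenius root of $I^{g(p-1)}$ is the unit ideal, so $I_\fp^{g(p-1)}\nsubseteq\fp^{[p]}R_\fp$. By the pigeonhole principle,
\begin{equation}\label{eq:fedder}
(f_1\cdots f_g)^{p-1}\notin\fp^{[p]}R_\fp.
\end{equation}

We now work in $S'=R_\fp[Y]$. Write $f_j=\sum_{l\leq g}c_{jl}f_l$ for $j>g$, and replace the variables $Y_{il}$ with $l\leq g$ by $Z_{il}=Y_{il}+\sum_{j>g}c_{jl}Y_{ij}$. Then $\beta_i=\sum_{l\leq g}Z_{il}f_l$. The generic link of a complete intersection is known \cite[Example 3.4]{HU88}:
\[JS'=(\beta_1,\dots,\beta_g,\det Z).\]

Let $\delta$ be the minor of $Z$ on the rows $1,\dots,g-1$ and columns $2,\dots,g$, with $\delta=1$ if $g=1$. We show that $\delta\notin\fq$, using the diagonal and the superdiagonal of $Z$ as in \cite[\S 5]{Pan}. The only term of $\delta$ that divides
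\[Z_{12}Z_{23}\cdots Z_{g-1,g}\,(Z_{11}\cdots Z_{gg})^{p-1}\]
is $Z_{12}\cdots Z_{g-1,g}$. Hence the coefficient of this monomial in $\delta\beta^{p-1}$ is $(f_1\cdots f_g)^{p-1}$. All exponents in the monomial are less than $p$, so \eqref{eq:fedder} gives $\delta\beta^{p-1}\notin(\fp,Y)^{[p]}S'$. The ideal $(\delta\beta^{p-1}S')^{[1/p]}$ is homogeneous in $Y$ and is not contained in $(\fp,Y)S'$. It is thus the unit ideal, and $\delta\notin\fq$ by \eqref{eq:compatible}.

By Cramer's rule, $f_1\det Z\equiv\pm\delta\beta_g$ modulo $(\beta_1,\dots,\beta_{g-1})$. Therefore
\[JS'_\delta=(\beta_1,\dots,\beta_{g-1},\det Z),\]
and $J_\fq$ is generated by $g$ elements. As $\delta$ is inverted, the equation $\det Z=0$ can be solved for $Z_{g1}$. It follows that $T_\fq$ is a localization of a polynomial ring over
\[B=R_\fp[Z_{il}\mid i<g]/(\beta_1,\dots,\beta_{g-1}).\]
The ring $B_{f_1}$ is regular. The coefficient of $(Z_{12}\cdots Z_{g-1,g})^{p-1}$ in $f_1(\beta_1\cdots\beta_{g-1})^{p-1}$ is $f_1(f_2\cdots f_g)^{p-1}$, which is not in $\fp^{[p]}R_\fp$ by \eqref{eq:fedder}. As before, the Frobenius root of $f_1(\beta_1\cdots\beta_{g-1})^{p-1}$ is the unit ideal. Hence some map $F_*B\to B$ sends $F_*f_1$ to $1$. By Lemma \ref{lem:Freg}(1), the ring $B$ is $F$-regular, and so is $T_\fq$.
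\end{proof}

\begin{cor}\label{cor:examples}
Let $c$ be a form such that $cI^{g(p-1)}\nsubseteq\fm^{[p]}$ and $I$ is locally a complete intersection on $V(I)\smallsetminus V(c)$. Then $L_n(I)$ is $F$-regular for every $n\geq1$. This applies to:
\begin{enumerate}[\quad\rm(1)]
\item $F$-pure complete intersections;
\item the maximal minors of a generic $m\times l$ matrix, $m\leq l$;
\item the size $2m$ pfaffians of a generic alternating matrix of size $2m+1$;
\item the size $m-1$ minors of a generic $m\times m$ matrix, $m\geq3$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $\sigma(cR)=R$, so no center contains $c$, and $I$ has $\bQ^+$. In (1), take $c=1$. In the other cases we give $c$ and $\alpha\in I^g$ such that $c\alpha$ has a squarefree initial term; then $c\alpha^{p-1}\notin\fm^{[p]}$. In each case, inverting $c$ splits off an invertible block of the matrix, and $I$ becomes generated by the $g$ entries of the complementary block (above the diagonal, in the alternating case). The elements $\alpha$ in (2) and (3) are those of \cite[Propositions 4.6 and 4.1]{Pan}.

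For minors, use a diagonal term order. Let $D_j$ be the minor whose main diagonal consists of all the entries $x_{i,i+j}$. In (2), take $\alpha=D_0D_1\cdots D_{l-m}$ and $c=D_{-1}$. In (4), where $g=4$, take $\alpha=D_{-1}D_0D_1D_2$ and $c=D_{-2}$. Here $D_0D_2\in I^2$, since by Jacobi's identity it is, up to sign, a size $2$ minor of the adjugate matrix.

In (3), where $g=3$, denote a pfaffian by its list of rows. Use the lexicographic order that reads the entries above the diagonal row by row, from right to left. The initial term of each pfaffian is then its antidiagonal term. Take
\[\alpha=[1,\dots,2m]\,[1,\dots,m,m+2,\dots,2m+1]\,[2,\dots,2m+1]\]
and $c=[1,\dots,2m-2]$. The variables $x_{ij}$ in the four initial terms have $i+j$ equal to $2m+1$, $2m+2$, $2m+3$, and $2m-1$, respectively, so they are distinct.
\end{proof}

Since universal links are localizations of generic links, case (3) also strengthens the $F$-rationality in \cite[Corollary 4.5]{Pan} to $F$-regularity.

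\subsection{The property $\bP$ does not give $F$-regularity}

\begin{thm}\label{thm:cubics}
Let $C\subseteq\mathbb{A}^4$ be the cone over the twisted cubic, and let $I$ be the ideal of $C^6\subseteq\mathbb{A}^{24}$. Then $I$ has $\bP$ and $R/I$ is $F$-regular. The generic link of $I$ is $F$-pure and $F$-rational, but not $F$-regular.
\end{thm}

\begin{proof}
The ideal of $C$ is $(x_0x_2-x_1^2,\ x_1x_2-x_0x_3,\ x_1x_3-x_2^2)$. The lexicographic initial terms $x_0x_2$ and $x_1x_3$ in each set of variables show that $I$ has $\bP$. The ring $R/I$ is normal and toric, hence $F$-regular. So $T$ is an $F$-pure and $F$-rational domain by Theorem \ref{thm:main}. Here $g=12$, and $I$ is generated by the quadrics $f=(f_1,\dots,f_{18})$. Let $M$ be the space of $12\times18$ matrices. In this proof, the variables of $R$ have degree $1$ and the $Y_{ij}$ have degree $0$.

Suppose that $T$ is $F$-regular, and let $z$ be a variable of $R$. Then some $\psi\colon F^e_*T\to T$ sends $F^e_*z$ to $1$. Since $J=\fa$ along $U$, we can write $\psi=\Phi_e(\beta^{q-1}u\,\cdot\,)$ with $u$ in the graded ring $\OO(U)$. As $\beta$ has degree $24=\dim R$, the map $\Phi_e(\beta^{q-1}\,\cdot\,)$ divides degrees by $q$. So $uz$ has a nonzero component of degree $0$. Replacing $u$ by a component, we obtain a \emph{nonzero regular function $u$ on $U$ of degree $-1$}. We rule this out by studying the leading coefficient of $u$ along a divisor.

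Let $V=(\mathbb{A}^4\smallsetminus0)^6$, and let $\widetilde V\subseteq V\times\PP^{17}$ be the blowup of $V$ along the smooth subvariety $C^6\cap V$. The exceptional divisor consists of the pairs $(x,[\kappa])$ with $x\in C^6\cap V$ and $\kappa$ in the image of the differential $df_x$. At a point $\lambda(s^3,s^2t,st^2,t^3)$ of $C\smallsetminus0$, the image of the differential of the three quadrics has the basis $(s,-t,0)$, $(0,s,-t)$. Thus the images of the $df_x$ form the pullback of a subbundle
\[N\cong\bigoplus_{i=1}^6\OO(-H_i)^{\oplus2}\subseteq\OO^{\oplus18}\]
on $(\PP^1)^6$, where $H_i$ is the hyperplane class of the $i$-th factor.

The variety
\[W=\{(x,[\kappa],Y)\in\widetilde V\times M\mid Y\kappa=0\}\]
is a vector bundle over $\widetilde V$. The preimage $E\subseteq W$ of the exceptional divisor is a smooth prime divisor, and $W\smallsetminus E$ is an open subset of $U$. The ratio $f_l/\kappa_l$ does not depend on $l$, and is a section of $\OO_W(-1)$ with divisor $E$. Let $a\in\mathbb{Z}$ be the order of the pole of $u$ along $E$. Then $u\cdot(f_l/\kappa_l)^a$ is regular on $W$, and restricts to a nonzero section of $\OO_E(-a)$ of degree $2a-1$ in $x$.

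The torus $\mathbb{G}_m^6$ acts on $E$ by scaling the six blocks of $x$ while fixing $\kappa$ and $Y$. This makes $E$ a torsor over the smooth irreducible variety
\[\overline E=\{(b,[\kappa],Y)\in(\PP^1)^6\times\PP^{17}\times M\mid\kappa\in N_b,\ Y\kappa=0\}.\]
Let $\xi$ be the hyperplane class of $\PP^{17}$. A nonzero weight component of our section shows that the class
\[3(d_1H_1+\dots+d_6H_6)-a\xi\]
is effective on $\overline E$, for some integers $d_i$ with $d_1+\dots+d_6=2a-1$.

Consider the proper map $\overline E\to(\PP^1)^4\times M$ that forgets $b_1$, $b_2$, and $\kappa$. Each fiber is cut out by twelve sections of $\OO(\xi)$ in the $13$-dimensional bundle of lines of $N|_{\PP^1\times\PP^1}$. The Segre class \cite[Chapter 3]{Ful} of this restriction of $N$ is
\[(1-H_1)^{-2}(1-H_2)^{-2}=1+2H_1+2H_2+4H_1H_2.\]
Hence $\xi^{12}H_1=\xi^{12}H_2=2$ and $\xi^{13}=4$. In particular, no fiber is empty. Since $\dim\overline E=\dim M+5$, the generic fiber is an integral projective curve of class $\xi^{12}$. An effective class on $\overline E$ has nonnegative degree on this curve, so
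\[6(d_1+d_2)-4a\geq0.\]
The same holds for $d_3+d_4$ and for $d_5+d_6$. Adding the three inequalities gives $6(2a-1)-12a\geq0$, a contradiction.
\end{proof}

We do not know whether $\bQ^+$ is necessary for the $F$-regularity of all the links $L_1(\Ik)$, in the way that $\bQ$ is necessary for their $F$-purity.

\section{The $F$-pure threshold can drop along a generic link}

By Theorem \ref{thm:main}, to settle the first part of the Question we need an ideal with $\fpt(I)=\height(I)$ that does not have $\bQ$. We obtain one by specializing the equations of a Grassmannian.

Let $X=(x_{ij})$ be a generic alternating $6\times6$ matrix, and let $I_0\subseteq R_0=K[X]$ be the ideal of its size $4$ pfaffians. Then $R_0/I_0$ is the coordinate ring of the Grassmannian $G(2,6)$. It is a Gorenstein domain with an isolated singularity and $a$-invariant $-6$, and $\height(I_0)=6$. Introduce new variables $u_1,\dots,u_p,w_1,w_2,w_3$, set
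\[\theta=u_1\cdots u_p\,(u_1+\dots+u_p),\]
and make the substitution
\[x_{12}=\theta,\qquad x_{13}=w_1^{p+1},\qquad x_{46}=w_2^{p+1},\qquad x_{56}=w_3^{p+1}.\]
Let $R$ be the polynomial ring in the $u_i$ and $w_i$, of degree $1$, and in the other eleven $x_{ij}$, of degree $p+1$. Put $I=I_0R$.

\begin{thm}\label{thm:drop}
With this notation, the following hold for every prime $p$.
\begin{enumerate}[\quad\rm(1)]
\item For each $k\geq1$, the ideal $\Ik$ defines an $F$-regular Gorenstein domain, and $\fpt(\Ik)=\height(\Ik)=6k$.
\item We have $\fpt(L_1(I))<6$, and $\fpt(L_1(\Ik))\leq6k-\dfrac{k-1}{p}$ for each $k\geq1$.
\item For all large $k$, the link $L_1(\Ik)$ is not $F$-injective.
\end{enumerate}
\end{thm}

\begin{proof}
The images of the fifteen variables of $R_0$ form a homogeneous regular sequence, so $R$ is free over $R_0$. Hence $\Ik$ is Gorenstein of height $6k$. Let $\fd\subseteq R$ be the ideal generated by these images, so that $I\subseteq\fd^2$.

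(1) We treat $k=1$. For general $k$, replace each of the elements $h$, $b$, $c$ below by the product of its $k$ copies.

The classical identity (see \cite{Knu})
\[x_{12}\Pf(X)=[1234][1256]-[1235][1246]+[1236][1245]\]
and its permutations show that $x_{ij}\Pf(X)\in I_0^2$ for all $i,j$. So the element
\[h=\Pf(X)\,[1234]\,[1245]\,[2356]\,[3456]\]
satisfies $x_{ij}h\in I_0^6$. For the term order on pfaffians used in Corollary \ref{cor:examples}, the initial term of $h$ in $R_0$ is
\[(x_{16}x_{25}x_{34})(x_{14}x_{23})(x_{15}x_{24})(x_{26}x_{35})(x_{36}x_{45}).\]
This is the product of the eleven variables that were not substituted. Looking at the component of lowest degree in $u$ and $w$, we deduce that for any form $b\in K[u,w]$,
\begin{equation}\label{eq:hb}
b\notin\fm^{[q]}\quad\Longrightarrow\quad h^{q-1}b\notin\fm^{[q]}.
\end{equation}

The monomial $(u_1\cdots u_p)^{p-2}u_1\cdots u_{p-2}$ occurs in $\theta^{p-2}$ with coefficient $(p-2)!$, so $\theta^{p-2}\notin\fm^{[p]}$. Therefore
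\[b=\theta^{p(p-2)}(w_1w_2w_3)^{p^2-1}\notin\fm^{[p^2]}.\]
This element is a product of $p(p-2)+3(p-1)\geq p^2-1$ generators of $\fd$. Since $h\fd\subseteq I^6$, we get $h^{p^2-1}b\in I^{6(p^2-1)}$. By \eqref{eq:hb}, we have $\nu_I(p^2)\geq6(p^2-1)$, and Lemma \ref{lem:bounds} gives $\fpt(I)=6$.

For the $F$-regularity, let $c=w_1w_2w_3\,\partial\theta/\partial u_1$, which is a nonzero form. By the Jacobian criterion, $R_c$ is smooth over $(R_0)_{x_{13}}$. Hence $(R/I)_c$ is regular. Next, $h\in I_0^{(6)}$. Since $I_0^{[q]}$ is $I_0$-primary, the pigeonhole principle in $(R_0)_{I_0}$ gives $h^{q-1}I_0\subseteq I_0^{[q]}$. Thus $h^{q-1}\in I^{[q]}:I$. For large $q$ we have $h^{q-1}c\notin\fm^{[q]}$ by \eqref{eq:hb}, so some map $F^e_*(R/I)\to R/I$ sends $F^e_*c$ to $1$. By Lemma \ref{lem:Freg}(1), the ring $R/I$ is $F$-regular. Being normal and positively graded, it is a domain.

(3) The form $\theta^{p-1}$ in $p$ variables has degree $(p+1)(p-1)>p(p-1)$, so it lies in $\fm^{[p]}$. So does each $w_i^{p+1}$. Hence a product of generators of $\fd$ that is not in $\fm^{[p]}$ has at most $11(p-1)+(p-2)$ factors. It follows that
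\begin{equation}\label{eq:defect}
\nu_{\fd^2}(p)\leq6(p-1)-1.
\end{equation}
As $I\subseteq\fd^2$, the ideal $I$ does not have $\bQ$. Now (3) follows from Theorem \ref{thm:main}.

(2) Form the generic link $J_0=\fa_0:I_0^{\langle k\rangle}$ using the pfaffians as generators, and grade by the degree in the $15k$ matrix entries. By Proposition \ref{prop:PS}, we have $J_0=\fa_0+(\Delta)$ for a single form $\Delta$. The ideal $\fa_0$ is generated by $6k$ quadrics, so the graded canonical module of the ring defined by $I_0^{\langle k\rangle}$ is $(J_0/\fa_0)(12k-15k)$. This module is generated in degree $6k$. Thus $\deg\Delta=3k$, and each monomial of $\Delta$ has degree at least $3$ in the entries of one of the $k$ matrices.

By flatness, $J=L_1(\Ik)$ is the extension of $J_0$. So $J$ is generated by $6k+1$ elements and is contained in the extension of $\fd_1^2+\dots+\fd_k^2$, where $\fd_j$ is the $j$-th copy of $\fd$. By \eqref{eq:defect},
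\[\nu_J(p)\leq6k(p-1)-k.\]
Lemma \ref{lem:bounds} now gives
\[\fpt(J)\leq\frac{6k(p-1)-k+(6k+1)}{p}=6k-\frac{k-1}{p}.\]
For $k=1$, the prime ideal $J$ has height $6$, is generated by seven elements, and does not have $\bQ$. Therefore $\fpt(J)<6$ by Proposition \ref{prop:aci}.
\end{proof}

\begin{rmk}
Item (2) answers \cite[Question 1.2]{Li} in the negative. The theorem also shows that the formula $\tau(\omega_T)=\tau(I^g)T$ for the parameter test submodule, proved in \cite[Theorem 1.2]{MPRTZ} for radical ideals having a reduction with $g+1$ generators, fails in general. Indeed, $\fpt(I)=g$ implies that $\tau(I^g)=I$ \cite[\S 2]{MPRTZ}, so the formula would make each link $L_1(\Ik)$ above $F$-rational. Thus neither part of \cite[Theorem 1.1]{Niu} carries over to any positive characteristic.
\end{rmk}

\begin{thebibliography}{MPRTZ}

\bibitem[BMS]{BMS} M. Blickle, M. Musta\c{t}\u{a}, and K. E. Smith, \emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J. \textbf{57} (2008), 43--61.

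\bibitem[CU]{CU} M. Chardin and B. Ulrich, \emph{Liaison and Castelnuovo--Mumford regularity}, Amer. J. Math. \textbf{124} (2002), 1103--1124.

\bibitem[DMN]{DMN} A. De Stefani, J. Monta\~no, and L. N\'u\~nez-Betancourt, \emph{Blowup algebras of determinantal ideals in prime characteristic}, arXiv:2109.00592.

\bibitem[Fed]{Fed} R. Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[Ful]{Ful} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[HH]{HH} M. Hochster and C. Huneke, \emph{$F$-regularity, test elements, and smooth base change}, Trans. Amer. Math. Soc. \textbf{346} (1994), 1--62.

\bibitem[HU85]{HU85} C. Huneke and B. Ulrich, \emph{Divisor class groups and deformations}, Amer. J. Math. \textbf{107} (1985), 1265--1303.

\bibitem[HU87]{HU87} C. Huneke and B. Ulrich, \emph{The structure of linkage}, Ann. of Math. (2) \textbf{126} (1987), 277--334.

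\bibitem[HU88]{HU88} C. Huneke and B. Ulrich, \emph{Residual intersections}, J. Reine Angew. Math. \textbf{390} (1988), 1--20.

\bibitem[Knu]{Knu} D. E. Knuth, \emph{Overlapping Pfaffians}, Electron. J. Combin. \textbf{3} (1996), no. 2, R5.

\bibitem[Li]{Li} J. Li, \emph{Singularities of generic linkage via Frobenius powers}, arXiv:2207.06380.

\bibitem[MPRTZ]{MPRTZ} L. Ma, J. Page, R. R.G., W. Taylor, and W. Zhang, \emph{$F$-singularities under generic linkage}, J. Algebra \textbf{505} (2018), 194--210.

\bibitem[Niu]{Niu} W. Niu, \emph{Singularities of generic linkage of algebraic varieties}, Amer. J. Math. \textbf{136} (2014), 1665--1691.

\bibitem[Pan]{Pan} V. Pandey, \emph{$F$-purity and the $F$-pure threshold as invariants of linkage}, arXiv:2406.05323.

\bibitem[PT]{PT} V. Pandey and Y. Tarasova, \emph{Linkage and $F$-regularity of determinantal rings}, arXiv:2211.07922.

\bibitem[PS]{PS} C. Peskine and L. Szpiro, \emph{Liaison des vari\'et\'es alg\'ebriques. I}, Invent. Math. \textbf{26} (1974), 271--302.

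\bibitem[Sch]{Sch} K. Schwede, \emph{Centers of $F$-purity}, Math. Z. \textbf{265} (2010), 687--714.

\bibitem[Smi]{Smi} K. E. Smith, \emph{$F$-rational rings have rational singularities}, Amer. J. Math. \textbf{119} (1997), 159--180.

\bibitem[TW]{TW} S. Takagi and K.-i. Watanabe, \emph{On $F$-pure thresholds}, J. Algebra \textbf{282} (2004), 278--297.

\end{thebibliography}

\end{document}
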